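\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Tm}{T_{\max}}
\newcommand{\step}[1]{\medskip\noindent\textbullet\,\textit{#1}}

\title{Stability vs.\ escape for localized perturbations\\ at the Turing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reaction-diffusion system on $\R^N$, $N\ge2$, whose homogeneous state lies exactly at a non-degenerate Turing threshold. The neutral modes then fill a sphere, and the linearization does not decide whether small localized perturbations stay small. We settle this question: the state is stable if and only if a single quadratic coefficient $\gamma$ vanishes. If $\gamma=0$, small perturbations decay like $t^{-1/2}$, whatever the cubic terms. If $\gamma\ne0$, the solutions issued from an open and dense set of localized data reach a fixed amplitude. Quadratic terms are thus critical, in the sense of Fujita, in every dimension $N\geq2$. For radial data of size $\eps$, a sign decides between decay like $1/(\sqrt t\log t)$ and escape at time $\exp((s_*+o(1))/\eps)$, with $s_*$ explicit.
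\end{abstract}

\noindent\textbf{MSC2020:} 35K57, 35B35, 35B36, 35B33, 42B10.

\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{RD}
\left\{\begin{array}{lll}
\partial_tu=D\Delta u+F(u),\qquad & t>0, & x\in\R^N,\\
u|_{t=0}=u_0, && x\in\R^N,
\end{array}\right.
\end{equation}
in dimension $N\ge2$. The unknown takes values in $\R^k$, the matrix $D$ is diagonal with positive diagonal entries, and $F\in C^3(\R^k;\R^k)$ vanishes at the origin. We write
$$
F(u)=Ju+f(u),\qquad f(u)=B(u,u)+O(|u|^3),
$$
with $B$ bilinear and symmetric. In the linearized problem, modes of wavenumber $\rho$ are governed by the matrix $L(\rho):=J-\rho^2D$. We assume throughout that $u=0$ is \emph{at the Turing threshold}:
\begin{itemize}
\item[(T)] For all $\rho\ge0$ the eigenvalues of $L(\rho)$ have negative real part, with one exception: $0$ is an algebraically simple eigenvalue of $L(1)$. The branch of eigenvalues $\lambda(\rho)$ with $\lambda(1)=0$ satisfies $\kappa:=-\lambda''(1)/2>0$.
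\end{itemize}
Any positive critical wavenumber can be brought to $1$ by rescaling $x$. We fix real vectors $e,e^*$ such that $L(1)e=0$, $L(1)^{\mathsf T}e^*=0$ and $|e|=e^*\cdot e=1$, and we set
\begin{equation}\label{gamma}
\gamma:=e^*\cdot B(e,e).
\end{equation}

The data belong to $X:=L^1\cap C_0(\R^N;\R^k)$, with norm $\|\cdot\|_X:=\|\cdot\|_1+\|\cdot\|_\infty$. By the contraction principle, \eqref{RD} has a unique maximal mild solution $u\in C([0,\Tm);X)$. It depends continuously on $u_0$, and $\|u(t)\|_\infty$ is unbounded if $\Tm<\infty$. For $\delta>0$ we define the \emph{escape time}
$$
T_\delta(u_0):=\inf\{t\in[0,\Tm):\ \|u(t)\|_\infty>\delta\},\qquad \inf\emptyset:=\infty .
$$
We call the state $0$ \emph{stable} if, for each $\delta>0$, we have $T_\delta(u_0)=\infty$ for all sufficiently small $u_0\in X$. Our aim is to decide when this holds.

\bigskip

Turing \cite{Tu} discovered that unequal diffusions can destabilize a homogeneous state through modes of non-zero wavenumber. Strictly below or above the threshold, the sign of the largest growth rate decides stability; see \cite{GH} for the nonlinear dynamics above it. At the threshold the nonlinear terms must be examined. For perturbations that are periodic on a lattice, this is a finite-dimensional problem. On the hexagonal lattice three critical wave vectors add up to zero, and $\gamma$ is the classical coefficient of this resonance \cite{GSK,CH}. The same coefficient produces stationary radial spots slightly below the threshold \cite{LS,Hi,BHL}.

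For localized perturbations, the nonlinear terms compete with the algebraic decay due to the continuous spectrum. The model for this competition is $\partial_tu=\Delta u+u^p$, whose positive solutions all blow up if and only if $1<p\le1+2/N$ \cite{Fu,Ha,KST}. At the critical exponent, small solutions live for an exponentially long time \cite{LN}. Related results hold for non-local dispersal \cite{Al} and for cooperative systems with unequal diffusions \cite{Tr}. In these works the only neutral mode is $\xi=0$, and for ordinary diffusion a quadratic term is harmless once $N\ge3$.

Without a comparison principle, the theory of diffusive stability \cite{BKL} has been applied to periodic patterns above the threshold \cite{Sc,EWW,SW}. The work closest to ours is that of Schneider and Uecker \cite{SU}. They consider Poiseuille flow exactly at criticality, with one unbounded direction, and prove decay over exponentially long times. In one dimension there are just two neutral wave vectors, quadratic terms are non-resonant, and the critical term is cubic.

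\bigskip

For $N\ge2$ the neutral set is the whole unit sphere, and every one of its points belongs to a resonant triad. As far as we know, the stability question has remained open in this case. We prove that
\begin{center}
\emph{in every dimension $N\ge2$, the state $0$ is stable if and only if $\gamma=0$.}
\end{center}

The following formal count explains why $N$ does not enter. Take a radial solution, and let $m(t)$ be the value of $e^*\cdot\hat u(t)$ on the unit sphere. The linear flow preserves $m$ and confines $\hat u(t)$ to a shell of width $t^{-1/2}$. Hence $u(t)$ looks like a fixed Bessel function multiplied by $m/\sqrt t$. The resonant triads send the square of this amplitude back to the sphere, so $m'$ is proportional to $\gamma m^2/t$. If $\gamma m(0)>0$, this equation blows up in an exponentially long time. The same count gives the critical exponent $2$ for the heat equation on a half-line with a nonlinear boundary flux \cite{GL}.

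Two difficulties stand between this count and a theorem. First, a decay in $t^{-1/2}$ would seem to make all cubic terms critical. We show that they are negligible by using the curvature of the sphere, through the Stein--Tomas inequality. Second, when the equation for $m$ ceases to be valid, $u$ is still exponentially small. To follow the solution up to a fixed amplitude, we construct an invariant region on the Fourier side. It takes the place of the comparison principle and of the energy, neither of which is available for \eqref{RD}.

\bigskip

The results are stated in Section~\ref{S2}. Section~\ref{S3} deals with the linear problem, Section~\ref{S4} with stability, and Section~\ref{S5} with escape.

\section{Notations and main results}\label{S2}

We set $\jb t:=1+t$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $N,D,F$. The Fourier transform is
$$
\hat z(\xi):=(2\pi)^{-N}\int_{\R^N}z(x)e^{-ix\cdot\xi}dx,
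$$
so that products become convolutions with no extra factor. We denote by $\Sigma$ the unit sphere of $\R^N$ and by $|\Sigma|$ its area. For $h\in C(\Sigma)$ we put
$$
\E h(x):=\int_\Sigma h(\omega)e^{ix\cdot\omega}d\omega .
$$
The \emph{critical mass} of $z\in X$ is the function $\mm[z]:=e^*\cdot\hat z|_\Sigma\in C(\Sigma)$. We call $z$ radial if all its components are. In that case $\mm[z]$ is a real constant. Finally,
\begin{equation}\label{beta}
c_N:=|\mathbb S^{N-2}|\Big(\frac{\sqrt3}{2}\Big)^{N-3},\qquad q:=c_N\gamma,\qquad \beta:=\frac{\pi q}{\kappa},
\end{equation}
with the convention $|\mathbb S^0|=2$.

\subsection{The linear problem}

Let $S(t)$ be the semigroup generated by $D\Delta+J$. It decays at a rate which does not depend on the dimension.

\begin{theorem}[Asymptotic behavior of the linear flow]\label{Tlin}
For every $u_0\in X$ we have $\|S(t)u_0\|_\infty\le C\jb t^{-1/2}\|u_0\|_X$, and
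$$
\sqrt t\,S(t)u_0\longrightarrow\sqrt{\pi/\kappa}\;(\E\mm[u_0])\,e\qquad\text{uniformly on $\R^N$, as }t\to\infty .
$$
\end{theorem}

\subsection{The semi-linear problem}

Our first result says that the linear rate persists for a very long time, and forever if $\gamma=0$.

\begin{theorem}[Stability]\label{Tstab}
There are $\eps_0,c,C>0$ such that, if $\|u_0\|_X\le\eps_0$, the solution of \eqref{RD} exists and satisfies
\begin{equation}\label{decay}
\|u(t)\|_\infty\le C\jb t^{-1/2}\|u_0\|_X\qquad\text{as long as}\quad|\gamma|\,\|u_0\|_X\log\jb t\le c .
\end{equation}
If $\gamma=0$, the solution is therefore global. In that case there is $h\in C(\Sigma)$, with $\|h-\mm[u_0]\|_\infty\le C\|u_0\|_X^2$, such that $\sqrt t\,u(t)\to\sqrt{\pi/\kappa}\,(\E h)\,e$ uniformly on $\R^N$ as $t\to\infty$.
\end{theorem}

When $\gamma\neq0$, the time scale in \eqref{decay} is the true one.

\begin{theorem}[Escape versus logarithmic decay]\label{Trad}
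Assume $\gamma\ne0$. There is $\delta>0$, depending only on $N,D,F$, such that the following holds for every radial $\varphi\in X$.
\begin{itemize}
\item[(i)] If $\gamma\,\mm[\varphi]>0$, then $T_\delta(\eps\varphi)$ is finite for all small $\eps>0$, and
$$
\lim_{\eps\to0^+}\eps\log T_\delta(\eps\varphi)=\frac1{\beta\,\mm[\varphi]} .
$$
\item[(ii)] If $\gamma\,\mm[\varphi]<0$, then $T_\delta(\eps\varphi)=\infty$ for all small $\eps>0$, and the solution issued from $\eps\varphi$ satisfies
$$
\sqrt t\,(\log t)\,u(t)\longrightarrow-\beta^{-1}\sqrt{\pi/\kappa}\;(\E1)\,e\qquad\text{uniformly on $\R^N$, as }t\to\infty .
$$
\end{itemize}
\end{theorem}

Once the symmetry is dropped, escape is the typical behavior.

\begin{theorem}[Generic escape]\label{Tgen}
Assume $\gamma\ne0$ and let $\delta$ be as in Theorem~\ref{Trad}. Then $\{u_0\in X:\ T_\delta(u_0)<\infty\}$ is open and dense in $X$.
\end{theorem}

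Theorems~\ref{Tstab} and~\ref{Tgen} together answer our question.

\begin{corollary}\label{Cor}
Let $N\ge2$ and assume \textup{(T)}. The state $0$ is stable if and only if $\gamma=0$.
\end{corollary}

\begin{remarks}~

\step{An example.} The Brusselator has kinetics $(\mathsf a-(\mathsf b+1)U+U^2V,\ \mathsf bU-U^2V)$, diffusion rates $d_1,d_2$ and equilibrium $(\mathsf a,\mathsf b/\mathsf a)$. Put $\mathsf s:=\mathsf a\sqrt{d_1/d_2}$. After rescaling $x$, (T) holds when $\mathsf b=(1+\mathsf s)^2<1+\mathsf a^2$. The vectors $e$ and $e^*$ are then multiples of $(\mathsf a^2,-\mathsf s(1+\mathsf s))$ and $(1+\mathsf s,\mathsf s)$, and $\gamma$ is a non-zero multiple of $1-\mathsf s$. So the equilibrium is stable at the threshold exactly when $d_2=\mathsf a^2d_1$.

\step{The Swift--Hohenberg equation.} The proofs apply without change to $\partial_tu=-(1+\Delta)^2u+\gamma u^2+O(|u|^3)$, for which $L(\rho)=-(1-\rho^2)^2$ and $\kappa=4$.

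\step{What is not claimed.} For a given non-radial profile $\varphi$, we do not decide whether all small multiples of $\varphi$ escape. Nor do we describe the solution after $T_\delta$, which depends on $F$ away from the origin.
\end{remarks}

\section{Asymptotic behavior of the linear system}\label{S3}

We split the flow along the eigenvalues of its symbol into a persistent part and an evanescent part. Such a splitting is used in \cite{Tr} for a system whose neutral mode is $\xi=0$. Here the persistent part lives on a shell around $\Sigma$.

We always write $|\xi|=\rho=1+\theta$, and we abbreviate $\lambda(1+\theta)$ to $\lambda$. By (T) and the perturbation theory of a simple eigenvalue, there is $\eta\in(0,1/4]$ with the following properties. For $\theta\in I:=[-\eta,\eta]$, the eigenvalue $\lambda$ is real and simple,
$$
-2\kappa\theta^2\le\lambda\le-\kappa\theta^2/2,
$$
and the other eigenvalues of $L(\rho)$ have real part at most $-c$. Moreover $\lambda$ has real right and left eigenvectors $e_\rho,e^*_\rho$, smooth in $\rho$, with $e^*_\rho\cdot e_\rho=1$ and $(e_1,e_1^*)=(e,e^*)$.

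Three lengths $\rho,\rho_1,\rho_2\in[3/4,5/4]$ form a non-degenerate triangle. Let $r$ be its height over the side $\rho$, and set
$$
\Gamma(\rho,\rho_1,\rho_2):=|\mathbb S^{N-2}|\,\frac{\rho_1\rho_2}{\rho}\,r^{N-3}\;e^*_\rho\cdot B(e_{\rho_1},e_{\rho_2}).
$$
This function is smooth on $(1+I)^3$, and $\Gamma(1,1,1)=q$. We reduce $\eta$, once and for all, so that
\begin{equation}\label{eta}
|\rho^{N-1}e^*\cdot e_\rho-1|\le\frac14\quad\text{on }1+I,\qquad\text{and, if }\gamma\ne0,\quad|\Gamma-q|\le\frac{|q|}{16}\quad\text{on }(1+I)^3 .
\end{equation}

For $0\le j\le2$ and $1\le p\le\infty$, the bounds on $\lambda$ give
\begin{equation}\label{kernel}
\big\||\theta|^je^{t\lambda}\big\|_{L^p(I)}\le C\jb t^{-\frac j2-\frac1{2p}} .
\end{equation}
The function $K(t):=\int_Ie^{t\lambda}d\theta$ is decreasing and smaller than $1$. Since $|e^{t\lambda}-e^{-\kappa t\theta^2}|\le Ct|\theta|^3e^{-\kappa t\theta^2/2}$, it satisfies
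\begin{equation}\label{K}
K(t)=\sqrt{\pi/\kappa}\,\jb t^{-1/2}+O(\jb t^{-1}),\qquad c\jb t^{-1/2}\le K(t)\le C\jb t^{-1/2}.
\end{equation}

Let $\mathcal A:=\{\xi:\ |\xi|-1\in I\}$. We define a projection $P$ on $L^2$, which commutes with $S(t)$, by
$$
\widehat{Pz}(\xi):=\mathbf 1_{\mathcal A}(\xi)\,a(\xi)\,e_\rho,\qquad a(\xi):=e^*_\rho\cdot\hat z(\xi).
$$
For $z\in X$ the amplitude $a$ is continuous on $\mathcal A$, and polar coordinates give
\begin{equation}\label{polar}
Pz(x)=\int_I\rho^{N-1}\,\E[a(\rho\,\cdot)](\rho x)\,e_\rho\,d\theta .
\end{equation}
We measure $a$ through
\begin{equation}\label{GH}
g(\theta):=\max_{|\xi|=1+\theta}|a(\xi)|,\qquad G:=\int_Ig\,d\theta,\qquad G_1:=\int_I|\theta|g\,d\theta,\qquad H:=\|g\|_{L^2(I)} .
\end{equation}
Note that $G_1\le G\le H\le C\|z\|_1$. We also write $\|z\|_*:=\|z\|_2+\|z\|_\infty$.

\begin{lemma}\label{Llin}
For $z\in X$,
\begin{equation}\label{pers}
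\|Pz\|_2\le CH,\qquad\|Pz\|_6+\|Pz\|_\infty\le CG .
\end{equation}
For $z\in L^2\cap L^\infty$,
\begin{equation}\label{evan}
\|S(t)(1-P)z\|_*\le Ce^{-ct}\|z\|_* .
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ bound in \eqref{pers} is Plancherel's theorem. The Stein--Tomas inequality (\cite{To}, \cite[Chapter IX]{St}) states that
$$
\|\E h\|_{L^p(\R^N)}\le C\|h\|_{L^2(\Sigma)}\qquad\text{for }\ \frac{2(N+1)}{N-1}\le p\le\infty .
$$
This range contains $p=6$ because $N\ge2$. Minkowski's inequality in \eqref{polar} then gives the rest of \eqref{pers}.

The symbol of $S(t)(1-P)$ is bounded by $Ce^{-ct(1+\rho^2)}$. Indeed, for large $\rho$ the symmetric part of $L(\rho)$ is at most $-c\rho^2$. For bounded $\rho$ the eigenvalues that $1-P$ retains have real part at most $-c$, and the bound follows from the Cauchy integral formula. This proves \eqref{evan} for $t\ge1$, by Plancherel's theorem and the Cauchy--Schwarz inequality. For $t\le1$ it suffices to note that $S(t)$ is uniformly bounded on $L^2\cap L^\infty$ and that $\|Pz\|_*\le C\|z\|_2$.
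\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlin}]
If $a$ is the amplitude of $u_0$, that of $S(t)u_0$ is $e^{t\lambda}a$. The decay estimate thus follows from Lemma~\ref{Llin} and \eqref{K}. Next, \eqref{polar} reads
$$
PS(t)u_0=\int_Ie^{t\lambda}\Psi_\rho\,d\theta,\qquad\Psi_\rho(x):=\rho^{N-1}\E[a(\rho\,\cdot)](\rho x)\,e_\rho .
$$
As $\rho\to1$, $a(\rho\,\cdot)$ tends to $\mm[u_0]$ uniformly on $\Sigma$. The function $\E\mm[u_0]$ is Lipschitz and belongs to $L^6$, so it vanishes at infinity. Hence $\Psi_\rho\to(\E\mm[u_0])\,e$ uniformly on $\R^N$. The probability densities $e^{t\lambda}/K(t)$ concentrate at $\theta=0$ as $t\to\infty$, and we conclude with \eqref{K} and \eqref{evan}.
\end{proof}

\section{Stability}\label{S4}

In this section we show that the resonant quadratic interaction is the only term that can spoil the linear decay. Theorem~\ref{Tstab} follows from this.

Let $u$ solve \eqref{RD}. We write $u=v+w$ with $v:=Pu$, and we set $W(t):=\|w(t)\|_*$. From now on $a,g,G,G_1,H$ are the quantities attached to $u(t)$. They are continuous in time, and so is $W$. With $n(t,\xi):=e^*_\rho\cdot\widehat{f(u(t))}(\xi)$, Duhamel's formula and Lemma~\ref{Llin} give, for $t_0\le t$ and $\xi\in\mathcal A$,
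\begin{align}
a(t,\xi)&=e^{(t-t_0)\lambda}a(t_0,\xi)+\int_{t_0}^te^{(t-s)\lambda}n(s,\xi)\,ds,\label{Da}\\
W(t)&\le Ce^{-c(t-t_0)}W(t_0)+C\int_{t_0}^te^{-c(t-s)}\|f(u(s))\|_*\,ds,\label{Dw}\\
\|u(t)\|_\infty&\le CG(t)+W(t).\label{sup}
\end{align}
If $u_0$ is radial, then so is $u(t)$. In that case $a$ and $n$ are real and depend only on $(t,\theta)$, and we set
$$
A(t):=\int_Ia(t,\theta)\,d\theta .
$$

We shall use the following fact. If $z\in L^1$ is radial, then
\begin{equation}\label{holder}
|\hat z(\rho\omega)-\hat z(\omega)|\le C|\theta|^{1/2}\|z\|_1,\qquad\omega\in\Sigma,\ \theta\in I .
\end{equation}
Indeed, $\hat z(\rho\omega)=(2\pi)^{-N}\int z(x)\,j(\rho|x|)\,dx$, where $j(|x|):=\E1(x)/|\Sigma|$ is a normalized Bessel function. Since $N\ge2$, we have $|j(s)|+|j'(s)|\le C\jb s^{-1/2}$. Therefore $|j(\rho s)-j(s)|\le C\jb s^{-1/2}\min(1,|\theta|s)\le C|\theta|^{1/2}$.

\begin{lemma}[The nonlinear term]\label{Lnl}
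Set $R:=(GH)^{3/2}+HW+W^2$. At any time at which $\|u\|_\infty\le1$,
\begin{align}
\|f(u)\|_*&\le C\big(H^{1/2}G^{3/2}+W^2\big),\label{n0}\\
|n(\xi)|&\le C\big(|\gamma|G^2+|\theta|G^2+GG_1+R\big).\label{n1}
\end{align}
If in addition $u$ is radial, then
\begin{align}
|n(\theta)-qA^2|&\le C\big(|\theta|G^2+GG_1+R\big),\label{n2}\\
|n(\theta)-qA^2|&\le\tfrac1{16}|q|G^2+CR\qquad\text{if }\gamma\ne0,\label{n3}\\
|n(\theta)-n(0)|&\le C|\theta|^{1/2}\big(G^2+R\big).\label{n4}
\end{align}
\end{lemma}

\begin{proof}
Interpolating between $L^2$ and $L^6$ in \eqref{pers}, we get
$$
\|v\|_3^3\le C(GH)^{3/2},\qquad\|v\|_4^2\le CH^{1/2}G^{3/2}.
$$
Since $|f(u)|\le C(|v|^2+|w|^2)$ and $G\le H$, this proves \eqref{n0}. Next, $|u|\le1$ implies $|u|^3\le8|v|^3+4|w|^2$. Hence $|f(u)-B(v,v)|\le C(|v|^3+|v||w|+|w|^2)$, and
\begin{equation}\label{rem}
\|f(u)-B(v,v)\|_1\le CR .
\end{equation}
It follows that $n=n_B+O(R)$, where
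$$
n_B(\xi):=\int_{\{\zeta\in\mathcal A,\ \xi-\zeta\in\mathcal A\}}e^*_\rho\cdot B(e_{|\zeta|},e_{|\xi-\zeta|})\,a(\zeta)\,a(\xi-\zeta)\,d\zeta .
$$

Let $\zeta_\parallel$ be the coordinate of $\zeta$ along $\xi$, and $r$ its distance to the axis $\R\xi$. Put $\rho_1=1+\theta_1:=|\zeta|$ and $\rho_2=1+\theta_2:=|\xi-\zeta|$. From $\rho_1^2=\zeta_\parallel^2+r^2$ and $\rho_2^2=(\zeta_\parallel-\rho)^2+r^2$ we obtain $\rho_1\rho_2\,d\rho_1d\rho_2=\rho r\,d\zeta_\parallel dr$. On functions of $(\rho_1,\rho_2)$, the measure $d\zeta$ thus becomes
$$
|\mathbb S^{N-2}|\,r^{N-2}d\zeta_\parallel dr=|\mathbb S^{N-2}|\,\frac{\rho_1\rho_2}\rho\,r^{N-3}d\theta_1d\theta_2 .
$$
Consequently $|n_B|\le\iint|\Gamma|\,g(\theta_1)g(\theta_2)\,d\theta_1d\theta_2$, and in the radial case
$$
n_B=\iint\Gamma\,a(\theta_1)a(\theta_2)\,d\theta_1d\theta_2 .
$$
The bound $|\Gamma-q|\le C(|\theta|+|\theta_1|+|\theta_2|)$ gives \eqref{n1} and \eqref{n2}, and \eqref{eta} gives \eqref{n3}. For \eqref{n4}, we use that $\Gamma$ and $e_\rho^*$ are Lipschitz in $\rho$, and we apply \eqref{holder} to the radial function in \eqref{rem}.
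\end{proof}

We collect the expected decay rates in
$$
\Phi(t):=\sup_{0\le s\le t}\Big(\jb s^{1/4}H(s)+\jb s^{1/2}G(s)+\jb s^{3/4}G_1(s)+\jb s^{7/8}W(s)\Big).
$$
By \eqref{sup}, $\|u(t)\|_\infty\le C\Phi(t)\jb t^{-1/2}$. Also, if $\Phi(t)\le1$,
\begin{equation}\label{98}
G(s)G_1(s)+R(s)\le C\Phi(t)^2\jb s^{-9/8}\qquad\text{for }s\le t .
\end{equation}
What matters is that the right-hand side is integrable in $s$.

\begin{lemma}[A priori bound]\label{Lap}
Let $\nu:=|\gamma|G^2$. If $u$ is radial, one may take $\nu:=|\gamma|A^2$ instead. Set $y(t):=\|u_0\|_X+\int_0^t\nu$. There are $y_*,C>0$ such that $\Phi(t)\le Cy(t)$ whenever $t<\Tm$ and $y(t)\le y_*$.
\end{lemma}

\begin{proof}
Fix $\Phi_*\in(0,1]$ such that $\Phi(t)\le\Phi_*$ forces $\|u\|_\infty\le1$ on $[0,t]$. Assume that $\Phi:=\Phi(t)\le\Phi_*$. For $s\le t$, \eqref{98} and either \eqref{n1} or \eqref{n2} give
\begin{equation}\label{nbound}
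|n(s,\xi)|\le C\nu(s)+C\Phi^2\big(\jb s^{-9/8}+|\theta|\jb s^{-1}\big),\qquad\nu(s)\le C\Phi^2\jb s^{-1}.
\end{equation}
We insert this in \eqref{Da} with $t_0=0$ and use \eqref{kernel}. Then $H(t)$, $G(t)$ and $G_1(t)$ are bounded by
$$
C\jb t^{-\alpha}\|u_0\|_X+C\int_0^t\jb{t-s}^{-\alpha}\Big(\nu(s)+\Phi^2\jb s^{-9/8}+\Phi^2\jb{t-s}^{-1/2}\jb s^{-1}\Big)ds,
$$
with $\alpha=1/4$, $1/2$ and $3/4$ respectively. The integral over $[0,t/2]$ is at most $C\jb t^{-\alpha}(y(t)+\Phi^2)$. On $[t/2,t]$ the bracket is at most $C\Phi^2\jb t^{-1}$. As $\alpha<1$, this part is at most $C\Phi^2\jb t^{-\alpha}$.

By \eqref{n0} we have $\|f(u(s))\|_*\le C\Phi^2\jb s^{-7/8}$, so \eqref{Dw} gives $W(t)\le C\jb t^{-7/8}(\|u_0\|_X+\Phi^2)$. The same bounds hold at all earlier times. Hence there is $C_1$ such that $\Phi(0)\le C_1y(0)$ and
$$
\Phi(t)\le\Phi_*\quad\Longrightarrow\quad\Phi(t)\le C_1\big(y(t)+\Phi(t)^2\big).
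$$
We reduce $\Phi_*$ so that $C_1\Phi_*\le1/2$, and we take $y_*:=\Phi_*/(4C_1)$. By continuity, $\Phi\le2C_1y$ as long as $y\le y_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstab}]
Take $\nu=|\gamma|G^2$ and $\eps_0:=y_*/3$. While $y\le y_*$, Lemma~\ref{Lap} gives $y'\le C|\gamma|y^2/\jb t$. Hence $y\le2\|u_0\|_X$ as long as $|\gamma|\|u_0\|_X\log\jb t\le c$, for a small $c$. On this range $\Phi\le C\|u_0\|_X$. This excludes blow-up and proves \eqref{decay}.

Assume now that $\gamma=0$. Then \eqref{nbound} holds for all times with $\nu=0$. On $\Sigma$ we have $\lambda=\theta=0$, so $|\partial_t\mm[u(t)]|\le C\|u_0\|_X^2\jb t^{-9/8}$. Thus $\mm[u(t)]$ converges uniformly to some $h$, with $\|h-\mm[u_0]\|_\infty\le C\|u_0\|_X^2$. For $t\ge2t_0$, Duhamel's formula, Lemma~\ref{Llin} and \eqref{kernel} yield
\begin{align*}
\|u(t)-S(t-t_0)u(t_0)\|_\infty&\le C\int_{t_0}^t\Big(\jb{t-s}^{-1/2}\jb s^{-9/8}+\jb{t-s}^{-1}\jb s^{-1}\Big)ds+C\jb t^{-7/8}\\
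&\le C\jb t^{-1/2}\jb{t_0}^{-1/8}.
\end{align*}
We apply Theorem~\ref{Tlin} to $u(t_0)$, let $t\to\infty$, and then let $t_0\to\infty$.
\end{proof}

\section{Escape}\label{S5}

In this section $\gamma\ne0$. Changing $(e,e^*)$ into $(-e,-e^*)$ does not affect the statements, so we assume $\gamma>0$. Then $q$ and $\beta$ are positive.

The proof of Theorem~\ref{Trad} has two stages. In the first, the critical mass follows a Riccati equation in the variable $\log t$. In the second, the solution is trapped in a region where its amplitude $a$ is essentially positive, and it stays there until it has reached a fixed size.

For a radial solution we set $m(t):=\mm[u(t)]=a(t,0)$, so that $m'(t)=n(t,0)$. The distance from $a$ to the linear profile is measured by
$$
d(t,\theta):=a(t,\theta)-m(t)e^{t\lambda},\qquad Z(t):=\|d(t)\|_{L^\infty(I)}+\jb t^{1/2}\|d(t)\|_{L^1(I)} .
$$

\subsection{The logarithmic stage}

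Let $u_0=\eps\varphi$, where $\varphi\in X$ is radial and $\mu:=\mm[\varphi]\ne0$. We compare $m$ with
$$
b(t):=\frac{\eps\mu}{1-\beta\eps\mu\log\jb t},\qquad\text{which solves}\quad b'=\frac{\beta b^2}{\jb t},\quad b(0)=\eps\mu .
$$
Fix $\Lambda\ge2$. If $\mu<0$, let $\mathcal T:=[0,\infty)$. If $\mu>0$, let $\mathcal T:=[0,t_1]$, where $t_1$ is defined by $b(t_1)=\Lambda\eps\mu$, that is,
\begin{equation}\label{t1}
\eps\log\jb{t_1}=\frac{1-1/\Lambda}{\beta\mu}.
\end{equation}

\begin{proposition}\label{Plog}
There are $C_*,\eps_*>0$, which depend also on $\varphi$ and $\Lambda$, such that for $0<\eps\le\eps_*$ the solution exists on $\mathcal T$ and satisfies there
$$
\Phi\le C_*\eps,\qquad Z\le C_*\big(b^2+|b|\jb t^{-1/16}\big),\qquad\Big|\frac bm-1\Big|\le C_*|b|\Big(1+\Big|\log\frac b{\eps\mu}\Big|\Big).
$$
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $\varphi$ and $\Lambda$. On $\mathcal T$ we have $|b|\le C\eps$ and $\int_0^tb^2\jb s^{-1}ds=(b(t)-b(0))/\beta\le C\eps$. For small $\eps$ we also have $|b'/b|\le1/(32\jb t)$, whence
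\begin{equation}\label{slow}
|b(s)|\le|b(t)|\big(\jb t/\jb s\big)^{1/32}\quad\text{for }s\le t,\qquad\eps\le C|b(t)|\jb t^{1/32}.
\end{equation}
Let $M$ be a large number, to be fixed independently of $\eps$. Constants that depend on $M$ are written $C_M$. Suppose that, on some interval $[0,T]\subset\mathcal T\cap[0,\Tm)$,
\begin{equation}\label{boot1}
|A|\le M|b|\jb t^{-1/2},\qquad\tfrac12\le b/m\le2 .
\end{equation}
For large $M$ these inequalities are strict at $t=0$. We show that they are strict on all of $[0,T]$.

\step{Step 1: the nonlinear term.} Lemma~\ref{Lap} with $\nu=\gamma A^2$ gives $\Phi\le C_M\eps$. By \eqref{n2}, \eqref{n4}, \eqref{98} and \eqref{slow},
\begin{equation}\label{mprime}
|m'-qA^2|\le C_M\eps^2\jb t^{-9/8}\le C_Mb^2\jb t^{-17/16},\qquad|n(t,\theta)-m'(t)|\le C_M\eps^2|\theta|^{1/2}\jb t^{-1}.
\end{equation}
In particular, for $s\le t$,
\begin{equation}\label{mprime2}
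|m'(s)|\le C_Mb(s)^2\jb s^{-1}\le C_Mb(t)^2\jb t^{1/16}\jb s^{-17/16}.
\end{equation}

\step{Step 2: the profile.} By \eqref{Da},
$$
d(t,\theta)=e^{t\lambda}d(0,\theta)+\int_0^te^{(t-s)\lambda}\big(n(s,\theta)-m'(s)\big)ds+\int_0^t\big(e^{(t-s)\lambda}-e^{t\lambda}\big)m'(s)\,ds .
$$
We estimate this in $L^p(I)$ for $p\in\{1,\infty\}$, and we put $\alpha:=1/(2p)$. By \eqref{holder}, $|d(0,\theta)|\le C\eps|\theta|^{1/2}$. So, by \eqref{kernel} and \eqref{mprime}, the first two terms are bounded by
$$
\jb t^{-\alpha-1/4}\big(C\eps+C_M\eps^2\log(2+t)\big)\le C\eps\jb t^{-\alpha-1/8}\le C|b(t)|\jb t^{-\alpha-1/16},
$$
provided $C_M\eps\le1$. For the third term we use
$$
0\le e^{(t-s)\lambda}-e^{t\lambda}\le\min(1,2\kappa s\theta^2)\,e^{(t-s)\lambda}.
$$
The $L^p(I)$ norm of this difference is at most $Cs\jb t^{-1-\alpha}$ for $s\le t/2$, and at most $C\jb{t-s}^{-\alpha}$ for $s\ge t/2$. With \eqref{mprime2}, each of the two ranges contributes at most $C_Mb(t)^2\jb t^{-\alpha}$. Therefore
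\begin{equation}\label{Z}
Z\le C_Mb^2+C|b|\jb t^{-1/16}.
\end{equation}

\step{Step 3: the Riccati equation.} We have $A=Km+\int_Id\,d\theta$ and $|m|\le2|b|$. Thus \eqref{K} and \eqref{Z} give
\begin{equation}\label{Am}
\big|\jb t^{1/2}A-\sqrt{\pi/\kappa}\;m\big|\le C_Mb^2+C|b|\jb t^{-1/16}.
\end{equation}
Hence $\jb t^{1/2}|A|\le(C+C_M\eps)|b|$. We fix $M$ larger than $C+1$ and then take $\eps$ small. The first inequality in \eqref{boot1} is then strict.

Inserting \eqref{Am} in \eqref{mprime}, we find
$$
m'=\frac{\beta m^2}{\jb t}\Big(1+O\big(|b|+\jb t^{-1/16}\big)\Big),\qquad\text{so that}\qquad\Big|\Big(\frac1m-\frac1b\Big)'\Big|\le C\Big(\frac{|b|}{\jb t}+\jb t^{-17/16}\Big).
$$
Now $m(0)=b(0)$ and $\int_0^t\beta|b|\jb s^{-1}ds=|\log(b(t)/\eps\mu)|$. Integrating and multiplying by $|b|$ gives the announced bound on $|b/m-1|$. This bound is at most $C\eps$, because $x(1+|\log x|)$ is bounded on $(0,\Lambda]$. So the remaining inequalities in \eqref{boot1} are strict as well.

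By continuity, \eqref{boot1} holds on all of $\mathcal T\cap[0,\Tm)$. The solution is bounded there, so $\mathcal T\subset[0,\Tm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trad} (ii)]
Here $\mu<0$. Whatever the value of $\delta>0$, Proposition~\ref{Plog} and \eqref{sup} give $T_\delta(\eps\varphi)=\infty$ for small $\eps$. As $t\to\infty$, we have $b\log t\to-1/\beta$, hence $m/b\to1$ and $Z=o(|b|)$. By \eqref{polar},
$$
u(t,x)=m(t)\int_Ie^{t\lambda}\rho^{N-1}(\E1)(\rho x)\,e_\rho\,d\theta+O\big(\jb t^{-1/2}Z+W\big).
$$
As in the proof of Theorem~\ref{Tlin}, the integral equals $K(t)\big((\E1)(x)\,e+o(1)\big)$, uniformly in $x$. Since $W=O(t^{-7/8})$, the result follows from \eqref{K}.
\end{proof}

\subsection{Growth to a fixed amplitude}

It is essential that the constants in the next statement do not depend on the datum.

\begin{proposition}\label{Pesc}
There are $\delta,\sigma,C>0$, depending only on $N,D,F$, with the following property. Let $u$ be a radial solution, let $t_1<\Tm$, and set $m_1:=m(t_1)$. Assume that
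\begin{equation}\label{entry}
0<m_1\le\sigma,\qquad Z(t_1)\le\sigma m_1,\qquad W(t_1)\le\sigma\big(m_1K(t_1)\big)^{5/3}.
\end{equation}
Then there is $T\in(t_1,\Tm)$ such that $|u(T,0)|>\delta$ and $\log\jb T\le\log\jb{t_1}+C/m_1$.
\end{proposition}

\begin{proof}
We use a small number $\delta_1\in(0,1)$ and take $\sigma:=\delta_1/2$. The constants $c,C$ below do not depend on $\delta_1$. For $t\ge t_1$, define the positive function
$$
Y(t):=m_1K(t)+q\int_{t_1}^tK(t-s)A(s)^2ds .
$$
Note that $Y(t_1)<\delta_1$. The invariant region is given by
\begin{equation}\label{boot2}
W\le Y^{5/3},\qquad|n(t,\theta)-qA^2|\le\tfrac12qA^2\quad\text{for all }\theta\in I .
\end{equation}
In Steps 1 to 3 we work on an interval starting at $t_1$ on which \eqref{boot2} holds and $Y\le\delta_1$. We show that both inequalities in \eqref{boot2} are then strict.

\step{Step 1: the amplitude is essentially positive.} By \eqref{Da},
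$$
a(t,\theta)=\ell(t,\theta)+\int_{t_1}^te^{(t-s)\lambda}n(s,\theta)\,ds,\qquad\ell(t,\theta):=m_1e^{t\lambda}+e^{(t-t_1)\lambda}d(t_1,\theta).
$$
By \eqref{entry} we have $|\ell|\le2m_1$. For small $\sigma$, \eqref{K} also gives
\begin{equation}\label{ell}
\|\ell(t)-m_1e^{t\lambda}\|_{L^1(I)}\le\sigma m_1\min\big(\jb{t_1}^{-1/2},K(t-t_1)\big)\le\tfrac1{10}m_1K(t).
\end{equation}
By \eqref{boot2}, the function $a-\ell$ is non-negative, and its integral over $I$ lies between $\frac12(Y-m_1K)$ and $\frac32(Y-m_1K)$. In particular $A\ge\frac9{10}m_1K$. The difference $G-A$ is twice the integral of the negative part of $a$, so it is at most $\frac15m_1K$. We conclude that
\begin{equation}\label{cone}
A\ge\tfrac12Y,\qquad G\le\tfrac32Y,\qquad G\le2A .
\end{equation}
By \eqref{sup}, $\|u\|_\infty\le CY\le1$ for small $\delta_1$, so Lemma~\ref{Lnl} applies.

\step{Step 2: the $L^2$ bound.} We claim that
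\begin{equation}\label{HY}
H\le CY^{1/2}.
\end{equation}
The reason is that $A^2$ cannot have carried a large mass in the past, or else $Y$ would already have blown up. This is the differential inequality argument of Kaplan \cite{Ka} and Fujita \cite{Fu}, used as an a priori estimate.

Fix $t$, and let $\tau\ge1$ be such that $t-\tau>t_1$. Put $t_0:=\max(t_1,t-2\tau)$ and $z(s):=\int_{t_0}^sA^2$. For $s\in[t_0,t]$ we have $Y(s)\ge qK(2\tau)z(s)$, since $K$ decreases. With \eqref{cone} and \eqref{K}, this gives $z'\ge cz^2/\tau$. Integrating over $[t-\tau,t]$, we get $1/z(t-\tau)\ge c$. We also have $Y(t)\ge qK(2\tau)z(t-\tau)$. Hence
$$
\int_{t_0}^{t-\tau}A^2\le C\min\big(1,\tau^{1/2}Y(t)\big).
$$
Likewise, the integral of $A^2$ over $[\max(t_1,t-1),t]$ is at most $CY(t)$. We sum over $\tau=2^i$, $i\ge0$, and split the sum where $2^{i/2}Y(t)$ crosses $1$:
$$
\int_{t_1}^t\jb{t-s}^{-1/4}A(s)^2ds\le CY(t)+C\sum_{i\ge0}2^{-i/4}\min\big(1,2^{i/2}Y(t)\big)\le CY(t)^{1/2}.
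$$
By \eqref{kernel} and \eqref{boot2}, it follows that $\|a-\ell\|_{L^2(I)}\le CY^{1/2}$. Finally, \eqref{ell} gives $\|\ell\|_{L^2(I)}^2\le2m_1\|\ell\|_{L^1(I)}\le3Y$. This proves \eqref{HY}.

\step{Step 3: invariance of the region.} For $s'\le s\le t$ we have $\jb{t-s'}\le\jb{t-s}\jb{s-s'}$. By \eqref{K}, this implies $Y(s)\le C\jb{t-s}^{1/2}Y(t)$ for $t_1\le s\le t$. Moreover \eqref{n0}, \eqref{boot2}, \eqref{cone} and \eqref{HY} give $\|f(u)\|_*\le CY^{7/4}$. So \eqref{Dw} and \eqref{entry} yield
$$
W(t)\le C\sigma e^{-c(t-t_1)}Y(t_1)^{5/3}+C\int_{t_1}^te^{-c(t-s)}Y(s)^{7/4}ds\le C\big(\sigma+\delta_1^{1/12}\big)Y(t)^{5/3}.
$$
Next, $R\le C(Y^{9/4}+Y^{13/6}+Y^{10/3})\le C\delta_1^{1/6}A^2$. By \eqref{n3} and $G\le2A$,
$$
|n-qA^2|\le\big(\tfrac14q+C\delta_1^{1/6}\big)A^2 .
$$
Since $A$ and $Y$ are positive, both inequalities in \eqref{boot2} are strict if $\delta_1$ is small.

At $t=t_1$ all the time integrals above vanish, so the argument uses only \eqref{entry}. It shows that \eqref{boot2} holds strictly at $t_1$. By continuity, \eqref{boot2} then persists as long as $Y\le\delta_1$. The solution is bounded during this time, so it cannot cease to exist.

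\step{Step 4: the exit.} Set $z(t):=m_1+q\int_{t_1}^tA^2$, so that $Y\ge Kz$. As long as $Y\le\delta_1$, \eqref{cone} and \eqref{K} give $z'\ge cz^2/\jb t$, and therefore $c\log(\jb t/\jb{t_1})\le1/m_1$. Hence $Y$ reaches $\delta_1$ at a first time $T<\Tm$, with $\log\jb T\le\log\jb{t_1}+C/m_1$. At this time, \eqref{polar}, \eqref{eta} and \eqref{cone} give
$$
e^*\cdot v(T,0)=|\Sigma|\int_I\rho^{N-1}(e^*\cdot e_\rho)\,a\,d\theta\ge|\Sigma|\Big(A-\frac G4\Big)\ge\frac{|\Sigma|\,\delta_1}4 .
$$
On the other hand $|w(T,0)|\le\delta_1^{5/3}$. For small $\delta_1$, we obtain $|u(T,0)|>\delta:=|\Sigma|\delta_1/(8|e^*|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trad} (i)]
Here $\mu>0$. Take $\delta$ from Proposition~\ref{Pesc}, fix $\Lambda\ge2$, and let $t_1$ be given by \eqref{t1}. Then $t_1$ grows exponentially with $1/\eps$. As $\eps\to0$, Proposition~\ref{Plog} gives
$$
m_1/\eps\to\Lambda\mu,\qquad Z(t_1)=o(\eps),\qquad W(t_1)\le C_*\eps\jb{t_1}^{-7/8}=o\big(\eps^{5/3}\jb{t_1}^{-5/6}\big).
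$$
So \eqref{entry} holds for small $\eps$. In addition $\|u\|_\infty\le CC_*\eps\le\delta$ on $[0,t_1]$. Thus $t_1\le T_\delta(\eps\varphi)\le T$, where $T$ is given by Proposition~\ref{Pesc}. It follows that
$$
\frac{1-1/\Lambda}{\beta\mu}\le\liminf_{\eps\to0^+}\eps\log T_\delta(\eps\varphi)\le\limsup_{\eps\to0^+}\eps\log T_\delta(\eps\varphi)\le\frac{1-1/\Lambda}{\beta\mu}+\frac C{\Lambda\mu}.
$$
The constant $C$ does not depend on $\Lambda$, and we let $\Lambda\to\infty$.
\end{proof}

\subsection{Generic data}

It remains to see that any datum can be made to escape by adding a small radial perturbation far from the origin.

\begin{proof}[Proof of Theorem~\ref{Tgen}]
Let $\mathcal U:=\{u_0\in X:\ T_\delta(u_0)<\infty\}$. This set is invariant under translations, and it is open by continuous dependence on the datum.

Let $\chi\not\equiv0$ be a smooth, non-negative, radial function supported in the unit ball. Then $\mm[\chi e]=(2\pi)^{-N}\int\chi(x)\cos x_1\,dx>0$. By Theorem~\ref{Trad} (i), $\psi:=\eps\chi e$ belongs to $\mathcal U$ for all small $\eps>0$. Fix such an $\eps$. The solution $U$ issued from $\psi$ satisfies $|U(T,x_*)|>\delta$ at some point $(T,x_*)$.

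Let $u_0\in X$. We claim that $\psi+u_0(\cdot+x_0)\in\mathcal U$ when $|x_0|$ is large. Otherwise there are points $x_i$ with $|x_i|\to\infty$ such that the solutions $U_i$ issued from $\psi+u_0(\cdot+x_i)$ are global and bounded by $\delta$. Consider the norm $\|z\|_\flat:=\sup_xe^{-|x|}|z(x)|$. The operators $e^{tD\Delta}$, $0\le t\le T$, are uniformly bounded for this norm, and $F$ is Lipschitz on bounded sets. Gronwall's lemma therefore gives
$$
\|U_i(T)-U(T)\|_\flat\le C'\|u_0(\cdot+x_i)\|_\flat ,
$$
with $C'$ independent of $i$. The right-hand side tends to $0$, because $u_0$ vanishes at infinity. Thus $U_i(T,x_*)\to U(T,x_*)$, which contradicts $|U_i|\le\delta$.

By translation, $u_0+\psi(\cdot-x_0)\in\mathcal U$ for large $|x_0|$. This datum lies at distance $\eps\|\chi e\|_X$ from $u_0$, and $\eps$ is arbitrarily small. Hence $\mathcal U$ is dense.
\end{proof}

\begin{thebibliography}{99}
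\small
\bibitem{Al} M.~Alfaro, Fujita blow up phenomena and hair trigger effect: the role of dispersal tails, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1309--1327.
\bibitem{BHL} J.~J.~Bramburger, D.~J.~Hill and D.~J.~B.~Lloyd, Localized patterns, arXiv:2404.14987.
\bibitem{BKL} J.~Bricmont, A.~Kupiainen and G.~Lin, Renormalization group and asymptotics of solutions of nonlinear parabolic equations, \emph{Comm. Pure Appl. Math.} 47 (1994), 893--922.
\bibitem{CH} M.~C.~Cross and P.~C.~Hohenberg, Pattern formation outside of equilibrium, \emph{Rev. Mod. Phys.} 65 (1993), 851--1112.
\bibitem{EWW} J.-P.~Eckmann, C.~E.~Wayne and P.~Wittwer, Geometric stability analysis for periodic solutions of the Swift--Hohenberg equation, \emph{Comm. Math. Phys.} 190 (1997), 173--211.
\bibitem{Fu} H.~Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966), 109--124.
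\bibitem{GL} V.~A.~Galaktionov and H.~A.~Levine, On critical Fujita exponents for heat equations with nonlinear flux conditions on the boundary, \emph{Israel J. Math.} 94 (1996), 125--146.
\bibitem{GSK} M.~Golubitsky, J.~W.~Swift and E.~Knobloch, Symmetries and pattern selection in Rayleigh--B\'enard convection, \emph{Physica D} 10 (1984), 249--276.
\bibitem{GH} Y.~Guo and H.~J.~Hwang, Pattern formation (II): the Turing instability, arXiv:math/0510419.
\bibitem{Ha} K.~Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, \emph{Proc. Japan Acad.} 49 (1973), 503--505.
\bibitem{Hi} D.~J.~Hill, The role of spatial dimension in the emergence of localised radial patterns from a Turing instability, arXiv:2405.16927.
\bibitem{Ka} S.~Kaplan, On the growth of solutions of quasi-linear parabolic equations, \emph{Comm. Pure Appl. Math.} 16 (1963), 305--330.
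\bibitem{KST} K.~Kobayashi, T.~Sirao and H.~Tanaka, On the growing up problem for semilinear heat equations, \emph{J. Math. Soc. Japan} 29 (1977), 407--424.
\bibitem{LN} T.-Y.~Lee and W.-M.~Ni, Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem, \emph{Trans. Amer. Math. Soc.} 333 (1992), 365--378.
\bibitem{LS} D.~J.~B.~Lloyd and B.~Sandstede, Localized radial solutions of the Swift--Hohenberg equation, \emph{Nonlinearity} 22 (2009), 485--524.
\bibitem{SW} A.~Scheel and Q.~Wu, Diffusive stability of Turing patterns via normal forms, arXiv:1303.2418.
\bibitem{Sc} G.~Schneider, Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation, \emph{Comm. Math. Phys.} 178 (1996), 679--702.
\bibitem{SU} G.~Schneider and H.~Uecker, Almost global existence and transient self similar decay for Poiseuille flow at criticality over exponentially long times, \emph{Physica D} 185 (2003), 209--226.
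\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\bibitem{To} P.~A.~Tomas, A restriction theorem for the Fourier transform, \emph{Bull. Amer. Math. Soc.} 81 (1975), 477--478.
\bibitem{Tr} S.~Tr\'eton, Blow-up vs.\ global existence for a Fujita-type Heat exchanger system, arXiv:2307.00843.
\bibitem{Tu} A.~M.~Turing, The chemical basis of morphogenesis, \emph{Philos. Trans. Roy. Soc. London Ser. B} 237 (1952), 37--72.
\end{thebibliography}

\end{document}
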